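\documentclass[reprint,onecolumn,amsmath,amssymb,aps,physrev]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{Universal law of memory-induced current reversal in rapidly rocked Brownian motors}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Friction acting on a Brownian motor in a viscoelastic medium depends on the history of its motion. Simulations have shown that this memory can reverse the current of a rocking ratchet, and the effect has been attributed to a reduction of the effective mass. In this paper we derive, with a rigorous error bound, the current of the same model under fast rocking for any smooth potential, temperature and oscillation amplitude. At small oscillation amplitude the current is reversed for memory times between $\tau_\pm=(2\pm\sqrt{1-6m^2\omega^2})/(3m\omega^2)$, where $m$ is the mass and $\omega$ the driving frequency. This window depends neither on the temperature nor on the shape of a generic ratchet potential, and no effective mass reproduces it. For every generalized Maxwell kernel such a reversal requires $m\omega<1/\sqrt6$ and a mean memory time above $(2+\sqrt3)m$, and both constants are optimal. At large amplitude we prove that arbitrarily many reversals occur at memory times arbitrarily short compared with the inertial time.
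\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A microscopic particle kept away from equilibrium in an asymmetric periodic landscape generally drifts, even if all forces acting on it average to zero. Such Brownian motors serve as models of intracellular transport and as designs for artificial devices \cite{Reimann2002,Hanggi2009}. One of the simplest is the rocking ratchet, which is powered by a time-periodic force \cite{Magnasco1993,Bartussek1994}. Symmetry allows its current but does not fix the direction, which may change with the driving, the temperature or the inertia \cite{Bartussek1994,Jung1996,Mateos2000}.

In a viscoelastic environment the memory of the bath is a further control parameter. Rocking ratchets with memory friction have been simulated \cite{Ibarra1997,Goychuk2010,Kharchenko2013} and treated analytically in an overdamped, slow-driving approximation \cite{Contreras2022}. Machura and \L{}uczka found numerically several reversals upon varying the bath correlation time for a symmetric potential and a biharmonic force \cite{Machura2010}. Memory combined with inertia was recently shown to induce fast transport in a tilted potential \cite{Wisniewski2026}.

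Our starting point is the work of Wi\'sniewski and Spiechowicz \cite{Wisniewski2025}, see also Ref.~\cite{Thesis2026}. They simulated an inertial rocking ratchet with exponential memory and observed, for one choice of the mass and the driving, a change of sign of the current with growing memory time. It appears at intermediate temperatures and is reproduced by a memoryless particle of smaller, effective mass \cite{Wisniewski2024}. This leaves open whether the reversal can be predicted, how often it can occur, and whether memory can do anything that a change of mass cannot.

We answer these questions for fast rocking. Without memory this regime has been analyzed for an overdamped particle \cite{Plata1998,Reimann2002} and, to lowest order in both the potential and the force, for an inertial one \cite{Scheidl2002}. Here the inertial time and the memory time are both comparable with the driving period, and the ratio of the barrier height to the thermal energy is arbitrary. We express the current through the fluctuation spectrum of the free particle and bound the error. The formula gives the reversal points in closed form, reveals a reversal that is not a mass effect, and shows that the number of memory-induced reversals is unbounded. All results are analytical.

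Section~\ref{sec:model} introduces the model and the expansion on which the proofs rest. In Sec.~\ref{sec:results} we state the formula for the current, draw its consequences and complete its derivation. Section~\ref{sec:conclusions} contains the conclusions.

\section{\label{sec:model}Model}

We consider a particle of mass $M$ and friction coefficient $\Gamma$ in a potential of period $L$ and energy scale $\Delta U$, driven by the force $A\cos(\Omega t)$. As in Ref.~\cite{Wisniewski2025}, length is measured in units of $L$ and time in units of $\Gamma L^2/\Delta U$. The Generalized Langevin Equation then reads
\begin{equation}\label{eq:gle}
m\ddot x+\int_0^tK(t-t')\dot x(t')\,\mathrm{d}t'=-U'(x)+a\cos(\omega t)+\eta(t),
\end{equation}
where $\eta$ is centered Gaussian noise with $\langle\eta(t)\eta(t')\rangle=DK(|t-t'|)$ and $D=k_BT/\Delta U>0$. The potential is any smooth function of period one. Our example is that of Ref.~\cite{Wisniewski2025},
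\begin{equation}\label{eq:U}
U(x)=\sin(2\pi x)+\tfrac14\sin(4\pi x).
\end{equation}
We allow any generalized Maxwell kernel with finitely many modes,
\begin{equation}\label{eq:K}
K(t)=2\gamma_0\delta(t)+\sum_{j\ge1}\frac{\gamma_j}{\tau_j}e^{-t/\tau_j},\qquad \sum_{j\ge0}\gamma_j=1,
\end{equation}
with $\gamma_0\ge0$ and $\gamma_j,\tau_j>0$ for $j\ge1$, and we set $\tau_0=0$. The exponential kernel $K(t)=e^{-t/\tau}/\tau$ of Ref.~\cite{Wisniewski2025} is the case $\gamma_1=1$. The memoryless case $\gamma_0=1$ is referred to as $\tau=0$.

Equation~(\ref{eq:gle}) has the standard Markovian embedding \cite{Luczka2005}
\begin{subequations}\label{eq:embed}
\begin{align}
\dot x&=v,\\
m\dot v&=-\gamma_0v+\textstyle\sum_{j\ge1}z_j-U'(x)+a\cos(\omega t)+\xi_0,\\
\tau_j\dot z_j&=-z_j-\gamma_jv+\xi_j,
\end{align}
\end{subequations}
with $\langle\xi_j(t)\xi_l(t')\rangle=2D\gamma_j\delta_{jl}\delta(t-t')$. The initial data may have any distribution with finite moments.

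\subsection{Fast rocking regime}

By fast rocking we mean that $\eps=1/\omega=\Delta U/(\Gamma L^2\Omega)$ tends to zero while
\begin{equation}
\mu=m\omega=M\Omega/\Gamma,\qquad s_j=\tau_j\omega
\end{equation}
are fixed and $a/\omega=A/(\Gamma L\Omega)$ is bounded. For the exponential kernel we write $s=\tau\omega$. The mobility of the free particle at frequency $\nu\omega$ is
\begin{equation}\label{eq:Y}
Y(\nu)=\Big[-i\mu\nu+\sum_{j\ge0}\frac{\gamma_j}{1-i\nu s_j}\Big]^{-1},
\end{equation}
and we define
\begin{equation}\label{eq:S}
S(\nu)=\frac{\re Y(\nu)}{\nu^2},\qquad R=\frac{a}{\omega}|Y(1)|.
\end{equation}
Up to the factor $2D/\omega^2$, the even function $S$ is the power spectrum of the position of the free particle in equilibrium. The length $R$ is the amplitude of its driven oscillation.

Along this oscillation the potential exerts the force
\begin{equation}\label{eq:f}
f(y,\theta)=-U'(y+R\cos\theta)=\sum_{n\in\mathbb Z}f_n(y)e^{in\theta}.
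\end{equation}
The functions $f_n=f_{-n}$ are real. They and their derivatives decay faster than any power of $n$, so all Fourier sums below converge absolutely. We have $f_0=-\bar U'$, where $\bar U$ is the average of $U(y+R\cos\theta)$ over $\theta$. Integrals without limits run over $0\le y\le1$, and
\begin{equation}
Z_\pm=\int e^{\pm\bar U/D}.
\end{equation}

\subsection{Quantity of interest}

Transport is measured by the average velocity
\begin{equation}
\langle v\rangle=\lim_{t\to\infty}\frac{\langle x(t)-x(0)\rangle}{t}.
\end{equation}
Every estimate below is proved for both the upper and the lower limit of this ratio, with constants independent of the initial data. Ergodicity is therefore not assumed.

We call an estimate \emph{uniform} if one constant serves for all $\omega\ge1$, all $R$ in a bounded set and all $D$ in a given interval $[D_1,D_2]\subset(0,\infty)$, in each of the following settings:
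\begin{enumerate}
\item[(i)] any fixed $\mu$, $\gamma_j$ and $s_j$;
\item[(ii)] the exponential kernel with fixed $\mu$ and $0\le s\le s_{\max}$;
\item[(iii)] the memoryless particle with $0<\mu\le\mu_{\max}$.
\end{enumerate}
The numbers $D_1$, $D_2$, $s_{\max}$ and $\mu_{\max}$ are arbitrary but fixed.

\subsection{\label{sec:methods}Methods}

We combine three standard tools: passage to the oscillating frame \cite{Reimann2002}, the Hermite expansion of kinetic equations \cite{Titulaer1978,Risken1996}, and the correctors of homogenization theory \cite{Pavliotis2008}.

Let $b=(\mu^{-1/2},0,\dots,0)$, and let $\sA$ be the matrix with entries
\begin{equation}
\sA_{00}=\gamma_0/\mu,\qquad \sA_{jj}=1/s_j,\qquad \sA_{j0}=-\sA_{0j}=\sqrt{\gamma_j/(\mu s_j)}\qquad(j\ge1)
\end{equation}
and zeros elsewhere. Then $b\cdot(\sA-i\nu)^{-1}b=Y(\nu)$. All eigenvalues of $\sA$ have positive real parts. This is obvious without memory. Otherwise, since $\sA+\sA^T$ is diagonal and nonnegative, an eigenvector violating it would have $u_j=0$ for $j\ge1$, and then row $1$ would give $u_0=0$.

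With the potential and the noise removed, Eqs.~(\ref{eq:embed}) have a periodic solution $(R\cos\theta,v^{\rm p},z_j^{\rm p})$, where $\theta=\omega t+\text{const}$. In the variables $y=x-R\cos\theta$, $u_0=\sqrt m\,(v-v^{\rm p})$ and $u_j=\sqrt{\tau_j/\gamma_j}\,(z_j-z_j^{\rm p})$ the full dynamics is
\begin{equation}\label{eq:yu}
\dot y=\eps^{-1/2}\,b\cdot u,\qquad \dot u=-\eps^{-1}\sA u+\eps^{-1/2}f(y,\theta)\,b+\zeta,
\end{equation}
where the white noise $\zeta$ has covariance matrix $D(\sA+\sA^T)/\eps$. The backward generator of $(y,u,\theta)$ is
\begin{equation}
\eps^{-1}\big[\partial_\theta-\cN+D\nabla\cdot\sA\nabla\big]+\eps^{-1/2}\big[\ell\,\partial_y+f\,\sd\big],
\end{equation}
with $\nabla=\partial/\partial u$, $\cN=(\sA u)\cdot\nabla$, $\ell=b\cdot u$ and $\sd=b\cdot\nabla$. We apply it only to polynomials in $u$. On them, conjugation by $e^{D\nabla^2/2}$ replaces $u$ by $u+D\nabla$ and turns the generator into $\cL=\eps^{-1}\cL_0+\eps^{-1/2}\cL_1$, where
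\begin{equation}\label{eq:L}
\cL_0=\partial_\theta-\cN,\qquad \cL_1=\ell\,\partial_y+\sum_ne^{in\theta}F_n\sd,\qquad F_0=D\partial_y+f_0,\qquad F_n=f_n\quad(n\ne0).
\end{equation}

Let $\Pi$ denote evaluation at $u=0$ followed by averaging over $\theta$, and put $e_n=i/n$ for $n\neq0$. On polynomials without constant term the operator $G_n=(\cN-in)^{-1}$ exists for every real $n$. We let $\cG$ act on the $n$th harmonic in $\theta$ as $G_n$ on such polynomials. On terms independent of $u$ it acts as $e_n$ for $n\ne0$ and as zero for $n=0$. Then $\cL_0\cG=\Pi-1$.

For a smooth periodic function $g(y)$ define
\begin{equation}\label{eq:H}
h_0=\int_0^yg,\qquad h_j=(\cG\cL_1)^jh_0,\qquad H_jg=\Pi\cL_1h_{2j+1}.
\end{equation}
Since $\sd G_0\ell=Y(0)=1$, we have $H_0=F_0$. Put $\rho=e^{-\bar U/D}/Z_-$ and $g_0=e^{\bar U/D}/Z_+$. Because $\rho F_0g=D(\rho g)'$, the kernel of $F_0$ is spanned by $g_0$, and its range consists of the periodic functions orthogonal to $\rho$. Hence the conditions
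\begin{equation}\label{eq:recursion}
\sum_{j=0}^lH_jg_{l-j}=V_l,\qquad \int g_l=0\qquad(l\ge1)
\end{equation}
determine periodic functions $g_l$ and constants $V_l=\sum_{j=1}^l\int\rho H_jg_{l-j}$.

\begin{lemma}\label{lem:exp}
For every integer $r\ge1$, uniformly,
\begin{equation}\label{eq:exp}
\langle v\rangle=\sum_{l=1}^{r-1}\eps^lV_l+O(\eps^r).
\end{equation}
Each $V_l$ is a smooth even function of $R$ with uniformly bounded derivatives, and it vanishes at $R=0$.
\end{lemma}

\begin{proof}
Take $g=\sum_{l<r}\eps^lg_l$ in Eq.~(\ref{eq:H}) and put $h=\sum_{j=0}^{2r+1}\eps^{j/2}h_j$. The polynomial $h_j$ has the parity of $j$ in $u$, so $\Pi\cL_1h_j=0$ for even $j$. As $\cL_0h_0=0$ and $\cL_0h_{j+1}=(\Pi-1)\cL_1h_j$, the sum telescopes:
\begin{equation}\label{eq:telescope}
\cL h=\sum_{j<r}\eps^jH_jg+\eps^r\cL_1h_{2r+1}=\sum_{l=1}^{r-1}\eps^lV_l+\eps^r\mathcal R.
\end{equation}
Both $\mathcal R$ and $h-y$ are polynomials in $u$ whose coefficients are periodic in $y,\theta$ and bounded for $\eps\le1$. For $h-y$ this uses $\int g=1$.

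By Eq.~(\ref{eq:yu}), $u(t)$ is the sum of a decaying initial term, a centered Gaussian vector with covariance at most $D$, and a term bounded by $\sqrt\eps\max|U'|\int_0^\infty|e^{-\sA t}b|\,\mathrm{d}t$. Its moments at long times are thus bounded independently of $\eps$. Apply It\^o's formula to $e^{-D\nabla^2/2}h$, take the expectation, divide by $t$ and let $t\to\infty$. Since $|x-y|\le R$, Eq.~(\ref{eq:telescope}) gives Eq.~(\ref{eq:exp}) in setting (i).

On polynomials without constant term, $(\cG h)(y,u,\theta)=\int_0^\infty h(y,e^{-\sA t}u,\theta+t)\,\mathrm{d}t$. The constants above therefore depend on $\sA$ and $b$ only through $|b|$ and a bound $\|e^{-\sA t}\|\le ce^{-c't}$. In setting (ii) with $0<s\le\mu/8$, the eigenvalues $\lambda_\pm=(1\pm\sqrt{1-4s/\mu})/(2s)$ of $\sA$ are at least $1/\mu$, and the spectral projections $\pm s(\sA-\lambda_\mp)/\sqrt{1-4s/\mu}$ are bounded. Thus $c$ and $c'$ can be chosen independently of $s$. For $\mu/8\le s\le s_{\max}$ this follows by compactness, and $s=0$ is covered by (i).

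In setting (iii) use the variable $w=\sqrt\mu\,u$, for which $\ell=w/\mu$ and $\sd=\partial_w$. The operator $\cG$ is $O(\mu)$ on terms of positive degree, so $h_j$ has bounded coefficients as a polynomial in $w$ for $j\ge1$. The only factor $1/\mu$ left in Eq.~(\ref{eq:telescope}) is in $\ell\,\partial_yh_{2r+1}$. It multiplies powers $w^j=\mu^{j/2}u^j$ with $j\ge2$, so $\mathcal R$ has bounded coefficients as a polynomial in $u$. The moment bound is uniform as well, because $\int_0^\infty|e^{-\sA t}b|\,\mathrm{d}t=\sqrt\mu$.

The same bounds apply to derivatives with respect to $R$, which enters only through $f$. The change $R\to-R$ is the shift $\theta\to\theta+\pi$, which leaves every $H_j$ unchanged. At $R=0$ the Gibbs distribution $\propto\exp[-(U+|u|^2/2)/D]$, with $y$ taken modulo one, is stationary and has zero mean velocity for every $\eps$. Hence all $V_l$ vanish there.
\end{proof}

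\section{\label{sec:results}Results}

All our conclusions follow from one formula.

\begin{theorem}\label{thm:main}
For every smooth periodic potential, every kernel (\ref{eq:K}) and every integer $r\ge3$, uniformly,
\begin{equation}\label{eq:main}
\langle v\rangle=\frac{C}{\omega^2Z_+Z_-}+O\big(R^2\omega^{-3}+\omega^{-r}\big),
\end{equation}
where
\begin{equation}\label{eq:C}
C=\sum_{n\ne0}nS'(n)\int f_0\,(f_n')^2+2\sum_{p,k\ne0}pk\,S(p)S(k)\int f_p\,f_{p+k}'\,f_k'.
\end{equation}
\end{theorem}

The proof is completed in Sec.~\ref{sec:derivation}. At given $R$, the mass and the memory enter $C$ only through the equilibrium spectrum $S$ and its slope at the harmonics of the driving. The temperature does not enter $C$ at all. Whenever $C\ne0$ and the rocking is fast enough, the direction of transport is therefore the same throughout $[D_1,D_2]$.

\subsection{Window of current reversal}

We first consider oscillations that are small compared with the period of the potential. This includes any fixed force amplitude $a$ as $\omega\to\infty$. Here $f_0=-U'+O(R^2)$, $f_{\pm1}=-RU''/2+O(R^3)$, and the other harmonics are $O(R^2)$. The only term of order $R^2$ in the double sum of Eq.~(\ref{eq:C}) is proportional to $\int(U'')^2U'''=0$. Since $C$ is even in $R$,
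\begin{equation}\label{eq:Lambda}
C=-\tfrac12R^2S'(1)\Lambda+O(R^4),\qquad \Lambda=\int U'\,(U''')^2.
\end{equation}
The error is uniform by Lemma~\ref{lem:exp}, because $C=Z_+Z_-V_2$. The asymmetry parameter $\Lambda$ is nonzero for a generic potential. For Eq.~(\ref{eq:U}) it equals $\frac98(2\pi)^7$.

Let $Z^0_\pm=\int e^{\pm U/D}=Z_\pm+O(R^2)$ and fix $a_0>0$. For $a_0\le a\le\omega$, Theorem~\ref{thm:main} with $r=5$ gives, uniformly,
\begin{equation}\label{eq:weak}
\langle v\rangle=\frac{a^2}{\omega^4Z^0_+Z^0_-}\Big[\Lambda\Phi+O\Big(\frac1\omega+\frac{a^2}{\omega^2}\Big)\Big],\qquad \Phi=-\tfrac12|Y(1)|^2S'(1).
\end{equation}
Without memory and for $\mu\to0$ we have $\Phi\to1$, which is the known overdamped law \cite{Plata1998,Reimann2002}. Relative to it, the leading current is reversed precisely when the spectrum $S$ rises at the driving frequency.

For the exponential kernel introduce
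\begin{equation}\label{eq:PQ}
P(\mu,s)=(1-\mu s)^2+\mu^2,\qquad Q(\mu,s)=(1-\mu s)(1-3\mu s)+2\mu^2.
\end{equation}
Equations~(\ref{eq:Y}) and (\ref{eq:S}) give
\begin{equation}\label{eq:Sexp}
S(\nu)=\frac1{\nu^2P(\mu\nu,s\nu)},\qquad S'(\nu)=-2\nu\,Q(\mu\nu,s\nu)S(\nu)^2,\qquad |Y(1)|^2=\frac{1+s^2}{P(\mu,s)},
\end{equation}
and therefore
\begin{equation}\label{eq:Phi}
\Phi(\mu,s)=\frac{(1+s^2)\,Q(\mu,s)}{P(\mu,s)^3}.
\end{equation}

\begin{theorem}\label{thm:window}
Let $\Lambda\ne0$, let the kernel be exponential, and fix $\mu=m\omega$ and $\delta>0$. If $\omega$ is large enough, $a\ge a_0$ and $a/\omega$ is small enough, the following holds for all $D\in[D_1,D_2]$ and all $0\le\tau\le s_{\max}/\omega$.
\begin{enumerate}
\item[(a)] If $m\omega<1/\sqrt6$, put
\begin{equation}\label{eq:window}
\tau_\pm=\frac{2\pm\sqrt{1-6m^2\omega^2}}{3m\omega^2}.
\end{equation}
Provided that $\omega|\tau-\tau_\pm|\ge\delta$ for both signs, $\Lambda\langle v\rangle<0$ for $\tau_-<\tau<\tau_+$ and $\Lambda\langle v\rangle>0$ otherwise.
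\item[(b)] If $m\omega>1/\sqrt6$, then $\Lambda\langle v\rangle>0$.
\item[(c)] A memoryless particle of any mass in $(0,\mu_{\max}/\omega]$, under the same driving, has $\Lambda\langle v\rangle>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:square}
Q(\mu,s)=3\big(\mu s-\tfrac23\big)^2+2\mu^2-\tfrac13.
\end{equation}
For $\mu<1/\sqrt6$ this is negative exactly when $\omega\tau_-<s<\omega\tau_+$, and for $\mu>1/\sqrt6$ it is positive. Without memory $\Phi=(1+2\mu^2)/(1+\mu^2)^3>0$. In each case $|\Phi|$ is bounded away from zero on the stated set, so it dominates the uniform error in Eq.~(\ref{eq:weak}).
\end{proof}

Thus growing memory reverses the current and then restores it, at two points which to leading order depend only on $m$ and $\omega$. The reversed current can be much larger than the original one. For example, $\Phi(1/3,2)=-405/8$, whereas $0<\Phi(\mu,0)\le1$ for every $\mu$.

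\subsection{Beyond the effective mass approach}

The effective mass approach replaces Eq.~(\ref{eq:gle}) by a memoryless equation with mass $m-\Delta m$, where
\begin{equation}
\Delta m=\int_0^\infty tK(t)\,\mathrm{d}t=\sum_j\gamma_j\tau_j
\end{equation}
is the mean memory time \cite{Wisniewski2024}. It is designed for $\Delta m\ll m$ and accounts for the reversal of Ref.~\cite{Wisniewski2025}. By Theorem~\ref{thm:window}(c), no refinement of the mass correction can account for the window (\ref{eq:window}). The memoryless current has the wrong sign for every reduced mass, and also for every mass up to an arbitrary fixed multiple of $m$, even if the temperature is adjusted within $[D_1,D_2]$.

The next result locates this type of reversal among all viscoelastic kernels (\ref{eq:K}).

\begin{theorem}\label{thm:sharp}
If $\Phi<0$ for a kernel (\ref{eq:K}), then
\begin{equation}\label{eq:sharp}
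m\omega<1/\sqrt6\qquad\text{and}\qquad\Delta m>(2+\sqrt3)\,m.
\end{equation}
Conversely, every value of $m\omega$ allowed by the first inequality, and every value of $\Delta m/m$ allowed by the second, occurs with $\Phi<0$ for an exponential kernel.
\end{theorem}

\begin{proof}
Put $\alpha=\sum_j\gamma_j/(1+\nu^2s_j^2)$ and $\beta=\sum_j\gamma_js_j/(1+\nu^2s_j^2)$. Then $1/Y=\alpha+i\nu(\beta-\mu)$, so that $1/S=\nu^2\alpha+\nu^4(\beta-\mu)^2/\alpha$. Let $c$ be the value of $(\beta-\mu)/\alpha$ at $\nu=1$. Differentiation with respect to $\nu^2$ gives
\begin{equation}\label{eq:split}
-\frac{S'(1)}{2S(1)^2}=\sum_j\gamma_j\frac{1+(2+3s_j^2)c^2-2cs_j^3}{(1+s_j^2)^2}=\sum_j\gamma_jQ(\mu_j,s_j),\qquad \mu_j=\frac{s_j-c}{1+s_j^2}.
\end{equation}
The left side has the sign of $\Phi$. The real numbers $\mu_j$ satisfy $\sum_j\gamma_j\mu_j=\beta-c\alpha=\mu$. By Eq.~(\ref{eq:square}) and convexity, the sum in Eq.~(\ref{eq:split}) is at least $2\mu^2-1/3$. This proves the first inequality.

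For the second, let $\lambda=2+\sqrt3$ and $\mu_*=(\sqrt3\lambda)^{-1/2}$. We use the identity
\begin{equation}\label{eq:square2}
Q(\mu,s)=(\sqrt3\mu s-1)^2+\frac{2\mu}{\lambda}(\lambda\mu-s).
\end{equation}
Writing $\mu_j=\mu_*x_1$ and $s_j=\lambda\mu_*x_2$ with $x_2\ge0$, we obtain
\begin{equation}
Q(\mu_j,s_j)-\frac{2\mu_*}{\lambda}(\lambda\mu_j-s_j)=(x_1x_2-1)^2+2\mu_*^2(x_1-1)(x_1-x_2).
\end{equation}
The last term is negative only if $x_1$ lies between $1$ and $x_2$. In that case $|(x_1-1)(x_1-x_2)|\le(x_2-1)^2\le(x_1x_2-1)^2$. Since $2\mu_*^2<1$, the right side is always nonnegative. The sum in Eq.~(\ref{eq:split}) is therefore at least $(2\mu_*/\lambda)\,\omega(\lambda m-\Delta m)$, which proves the second inequality.

For the converse, choose $\mu s=2/3$ in Eq.~(\ref{eq:square}) and $\mu s=1/\sqrt3$ in Eq.~(\ref{eq:square2}), respectively.
\end{proof}

The formal effective mass is thus always negative when this reversal occurs, and adding relaxation modes cannot relax either threshold.

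The criterion $S'(1)>0$ has a physical interpretation, which the proofs do not use. The oscillating curvature of the potential couples the slow motion to thermal fluctuations slightly above and slightly below the frequency $n\omega$. The upper sideband removes energy from the slow motion and the lower one supplies it, as in optomechanical sideband cooling \cite{Marquardt2007}. Indeed, the first sum in Eq.~(\ref{eq:C}) gives the B\"uttiker-Landauer current \cite{Buttiker1987,Landauer1988} for the temperature profile
\begin{equation}
D_{\rm eff}(y)=D\Big[1-\omega^{-2}\sum_{n\ne0}nS'(n)f_n'(y)^2\Big].
\end{equation}
Without memory $S$ decreases for all $\nu>0$ whatever the mass, so the driving creates hot spots. The elasticity of the bath can produce a resonance in $S$. On its rising flank the same spots become cold, and the motor runs backwards.

\subsection{Multiple current reversals}

Under strong driving even short memory reverses the current, and it can do so any number of times.

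\begin{theorem}\label{thm:many}
Take the potential (\ref{eq:U}) and the exponential kernel. For any $\mu>0$, $\delta>0$ and positive integer $N$ there are $\bar a>0$ and $0=s^{(0)}<s^{(1)}<\dots<s^{(N)}\le\delta\mu$ with the following property. For any interval $[D_1,D_2]$ and all sufficiently large $\omega$, the motor with $m=\mu/\omega$ and $a=\bar a\omega$ satisfies
\begin{equation}
(-1)^j\langle v\rangle>0\qquad\text{at}\quad\tau=s^{(j)}/\omega,\qquad j=0,\dots,N,
\end{equation}
for all $D\in[D_1,D_2]$. The current is thus positive without memory and changes sign at least $N$ times in $0\le\tau\le\delta m$.
\end{theorem}

\begin{proof}
The Jacobi-Anger expansion gives
\begin{equation}
f_n(y)=-2\pi\re\big\{i^n\big[J_n(2\pi R)e^{2\pi iy}+\tfrac12J_n(4\pi R)e^{4\pi iy}\big]\big\}.
\end{equation}
We use two facts on Bessel functions \cite{Watson1944}. For fixed $n$, $J_n(z)=\sqrt{2/(\pi z)}\,[\cos(z-n\pi/2-\pi/4)+O(1/z)]$. For $z>|n|\ge1$, $J_n(z)^2\le2/(\pi\sqrt{z^2-n^2})$. Together with $|J_n|\le1$, used for $z\le2|n|$, they imply $|J_n(z)|\le\text{const}\sqrt{(1+|n|)/z}$ for all $n$ and $z>0$.

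Put $\phi_1=2\pi R-\pi/4$ and $\phi_2=4\pi R-\pi/4$. As $R\to\infty$ at fixed $n$, the function $-\sqrt{R/2}\,f_n$ differs by $o(1)$ in the $C^1$ norm from
\begin{equation}\label{eq:parity}
\begin{aligned}
\varphi_{\rm e}&=\sqrt2\cos\phi_1\cos(2\pi y)+\tfrac12\cos\phi_2\cos(4\pi y)&&(n\text{ even}),\\
\varphi_{\rm o}&=-\sqrt2\sin\phi_1\sin(2\pi y)-\tfrac12\sin\phi_2\sin(4\pi y)&&(n\text{ odd}).
\end{aligned}
\end{equation}
At the arguments $(\mu n,sn)$ with $n\ne0$ we have $P\ge\mu^2n^2$ and $|Q|\le(4+\mu^{-2})P$. By Eq.~(\ref{eq:Sexp}), both $S(n)$ and $nS'(n)$ are then $O(n^{-4})$ uniformly in $s\ge0$. The terms of the two sums in $R^{3/2}C$ are consequently $O(|n|^{-3})$ and $O(p^{-2}k^{-2})$, uniformly in $R$ and $s$. We may therefore substitute Eq.~(\ref{eq:parity}) term by term, with an error $o(1)$ uniform in $s$.

After this substitution the integral in the double sum depends only on the parities of $p$ and $k$. The double sum then vanishes, because $pS(p)$ is odd. Evaluating $\int\varphi_{\rm e}(\varphi_{\rm e}')^2$ and $\int\varphi_{\rm e}(\varphi_{\rm o}')^2$ in the single sum yields
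\begin{equation}\label{eq:largeR}
C=\pi^2\Big(\frac2R\Big)^{3/2}\Big[3B_{\rm e}\cos^2\phi_1\cos\phi_2+B_{\rm o}\big(2\sin2\phi_1\sin\phi_2+\sin^2\phi_1\cos\phi_2\big)+o(1)\Big],
\end{equation}
where $B_{\rm e}$ and $B_{\rm o}$ are the sums of $-nS'(n)$ over nonzero even and over odd $n$. Up to $o(1)$, the bracket equals $\sqrt2B_{\rm o}$ for $R\in\frac3{16}+\frac12\mathbb Z$ and $-B_{\rm o}/\sqrt2$ for $R\in\frac38+\frac12\mathbb Z$.

The sum $B_{\rm o}$ is continuous in $s$ and positive at $s=0$. Choose $0<\bar s\le\min(\delta\mu,1/\mu)$ such that $B_{\rm o}>0$ on $[0,\bar s]$. For large $R$ and all $s$ in this interval, $C$ is positive on the first of the two interlacing sequences and negative on the second. The amplitude $R(s)=\bar a\sqrt{(1+s^2)/P(\mu,s)}$ is continuous and strictly increasing on $[0,\bar s]$, and $R(\bar s)-R(0)$ is proportional to $\bar a$. Take $\bar a$ large with $R(0)\in\frac3{16}+\frac12\mathbb Z$, and let $s^{(j)}$ be the successive points at which $R(s)$ meets the two sequences. Then $(-1)^jC>0$ at $s^{(j)}$, and Theorem~\ref{thm:main} completes the proof.
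\end{proof}

Here memory acts by changing the oscillation amplitude. Each increase of $R$ by half a period of the potential produces at least two reversals, so their number grows at least linearly with $\bar a$.

\subsection{\label{sec:derivation}Derivation of the current}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:exp} every $V_l$ is $O(R^2)$. It remains to show that $V_1=0$ and $Z_+Z_-V_2=C$.

\emph{Algebraic identities.} Put $w=G_0\ell$, so that $\cN w=\ell$ and $\sd w=1$. Let
\begin{equation}
Y_n=\sd G_n\ell=Y(n),\qquad W_n=\sd G_nw,\qquad \chi(\nu)=iY(\nu)/\nu,\qquad\chi_n=\chi(n)=e_nY_n.
\end{equation}
Changing the sign of an index amounts to complex conjugation, and $\im\chi(\nu)=\nu S(\nu)$. For $k\ne0$ and $n\ne k$, the definition of $G_k$ implies
\begin{equation}\label{eq:res}
G_k=e_k(1-G_k\cN),\qquad G_nG_k=e_{n-k}(G_k-G_n),\qquad \sd G_k^2\ell=-iY'(k),\qquad W_k=e_k-\chi_k.
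\end{equation}
The second identity also holds for $k=0$. Since $\cN$ obeys the product rule,
\begin{equation}\label{eq:prod}
G_0(\ell w^j)=\frac{w^{j+1}}{j+1},\qquad G_k\big[\ell\,G_k\ell+\ell w\big]=w\,G_k\ell.
\end{equation}
Finally, for linear forms $l_1,l_2$ in $u$,
\begin{equation}\label{eq:sym}
(\sd G_n+\sd G_j)\,\sd G_{n+j}(l_1l_2)=(\sd G_nl_1)(\sd G_jl_2)+(\sd G_jl_1)(\sd G_nl_2).
\end{equation}
To see this, let $\mathsf B$ be the Hessian of $G_{n+j}(l_1l_2)$ and $b_n=(\sA-in)^{-1}b$. The left side equals $b_n\cdot\mathsf Bb+b\cdot\mathsf Bb_j$. The Hessian of $l_1l_2$ is $(\sA-in)^T\mathsf B+\mathsf B(\sA-ij)$, and evaluating it between $b_n$ and $b_j$ gives Eq.~(\ref{eq:sym}).

\emph{The correctors.} Equations~(\ref{eq:L}), (\ref{eq:H}), (\ref{eq:res}) and (\ref{eq:prod}) give
\begin{equation}
h_1=wg,\qquad h_2=\tfrac12w^2g'+\sum_{k\ne0}e^{ik\theta}e_kf_kg,\qquad h_3=\tfrac16w^3g''+\sum_ke^{ik\theta}\psi_k,
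\end{equation}
where
\begin{equation}\label{eq:psi}
\psi_0=(G_0w)F_0g',\qquad \psi_k=e_k\big[(G_k\ell)f_k'g+wf_kg'\big]\quad(k\ne0).
\end{equation}
In particular, $\sd\psi_0=W_0F_0g'$ and $\sd\psi_k=\chi_kf_k'g+e_kf_kg'$. The part of $h_4$ of degree zero has the harmonics $e_n\sum_kF_{n-k}\sd\psi_k$ with $n\ne0$. Its quadratic part has the harmonics $\sigma_k=G_k[\ell\psi_k'+\frac12w^2F_kg'']$, that is,
\begin{subequations}\label{eq:sigma}
\begin{align}
\sigma_0&=G_0\big[\ell\,(G_0w)(F_0g')'+\tfrac12w^2F_0g''\big],\\
\sigma_k&=e_k\big[G_k(\ell\,G_k\ell)f_k''g+w(G_k\ell)f_k'g'+\tfrac12w^2f_kg''\big]\qquad(k\ne0).
\end{align}
\end{subequations}
The quartic part does not contribute to $H_2$. Since $\sum_{k\ne0}e_kf_k^2=0$, we obtain
\begin{align}
H_1g&=\Psi'g+W_0F_0^2g',\qquad\Psi=\tfrac12\sum_{k\ne0}\chi_kf_k^2,\label{eq:H1}\\
H_2g&=\sum_{n\ne0}\sum_kf_n\big[\chi_n\partial_yF_{n-k}\sd\psi_k+F_{n-k}\,\sd G_n\sd\sigma_k\big]+F_0(\cdots).\label{eq:H2}
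\end{align}
The last term collects $n=0$ and is orthogonal to $\rho$. For $k\ne0$,
\begin{equation}
\sd G_n\sd\sigma_k=X_{nk}f_k''g+\Xi_{nk}f_k'g'+e_kW_nf_kg'',
\end{equation}
with $X_{nk}=e_k\sd G_n\sd G_k(\ell\,G_k\ell)$ and $\Xi_{nk}=e_k(\sd G_nG_k\ell+W_nY_k)$. Put $q=n-k$. Equation~(\ref{eq:res}) and $e_ke_q=e_n(e_k+e_q)$ give
\begin{equation}\label{eq:Xi}
\Xi_{nn}=-i\chi'(n)-\chi_n^2,\qquad \Xi_{nk}=\chi_k(e_n+e_q-\chi_n)-\chi_n(e_k+e_q)\quad(q\ne0).
\end{equation}

Let $\kappa=-f_0/D$. Then $g_0'=\kappa g_0$ and $\rho g_0=1/(Z_+Z_-)$. For any periodic $\varphi$,
\begin{equation}\label{eq:rules}
F_0(g_0\varphi)=Dg_0\varphi',\qquad Z_+Z_-\int\rho f_n(g_0\varphi)'=\int(\kappa f_n-f_n')\varphi.
\end{equation}
In particular, $F_0g_0'=-f_0'g_0$ and $F_0g_0''=-(f_0''+2\kappa f_0')g_0$. Suppressing the index $n$, we abbreviate
\begin{equation}
I_1=\int f_0(f_n')^2,\qquad I_2=\int f_0'f_nf_n',\qquad I_3=\int\kappa f_0'f_n^2.
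\end{equation}

\emph{First order.} Equation~(\ref{eq:H1}) gives $Z_+Z_-V_1=\int\Psi'=0$. The solution of Eq.~(\ref{eq:recursion}) is $g_1=(W_0f_0'-\Psi/D+\text{const})g_0$, whence
\begin{equation}\label{eq:g1}
Z_+Z_-\int\rho H_1g_1=W_0\int\Psi'f_0'=W_0\sum_{n\ne0}(\re\chi_n)I_2.
\end{equation}
The other part of $V_2$ is $\int\rho H_2g_0$. Let $T_{nk}/(Z_+Z_-)$ be the contribution of the term $(n,k)$ in Eq.~(\ref{eq:H2}). Since $T_{-n,-k}=\overline{T_{nk}}$, only real parts matter. There are three cases.

\emph{The terms $k=n$.} By Eq.~(\ref{eq:rules}),
\begin{equation}
T_{nn}=D\chi_n\int(\kappa f_n-f_n')(\chi_nf_n'+e_n\kappa f_n)'-D\int f_n'\big[X_{nn}f_n''+\Xi_{nn}\kappa f_n'+e_nW_n(\kappa'+\kappa^2)f_n\big].
\end{equation}
After integration by parts, the first term is $D\chi_n(\chi_n+e_n)\int\kappa f_nf_n''=\chi_n(\chi_n+e_n)(I_1+I_2)$. The second, including its sign, is $\Xi_{nn}I_1+e_nW_n(I_2-I_3)$. Thus
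\begin{equation}\label{eq:Tnn}
T_{nn}=[e_n\chi_n-i\chi'(n)]I_1+(\chi_n^2+e_n^2)I_2-e_nW_nI_3.
\end{equation}

\emph{The terms $k=0$.} Equation~(\ref{eq:sym}) with $j=-n$, together with $\sd G_nG_0w=e_n(W_0-W_n)$, gives
\begin{equation}
\re\,\sd G_n\sd G_0(\ell\,G_0w)=\re[\bar\chi_n(W_n-W_0)],\qquad \re\,\sd G_n\sd G_0(w^2)=|W_n|^2.
\end{equation}
Using $\int f_0''f_n^2=-2I_2$ and then $\chi_n+W_n=e_n=-\bar e_n$, we find
\begin{align}
\re T_{n0}&=W_0(\re\chi_n)(I_2-I_3)+\re[\bar\chi_n(W_n-W_0)](2I_2-I_3)+|W_n|^2(I_2-I_3)\nonumber\\
&=-\big(W_0\re\chi_n+e_n^2+|\chi_n|^2\big)I_2+\re(e_nW_n)I_3.\label{eq:Tn0}
\end{align}
When Eqs.~(\ref{eq:Tnn}) and (\ref{eq:Tn0}) are summed over $n$ and added to Eq.~(\ref{eq:g1}), both $W_0$ and $I_3$ cancel. Moreover, $\re[e_n\chi_n-i\chi'(n)]=nS'(n)$ and $\re(\chi_n^2)-|\chi_n|^2=-2n^2S(n)^2$. The total so far is
\begin{equation}\label{eq:diag}
\sum_{n\ne0}\big[nS'(n)I_1-2n^2S(n)^2I_2\big].
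\end{equation}

\emph{The terms $k\ne0,n$.} With $p=-n$ we now sum over all triples of nonzero integers satisfying $p+q+k=0$, a set invariant under permutations. Here
\begin{equation}
T_{nk}=\chi_n\int(\kappa f_p-f_p')f_q(\chi_kf_k'+e_k\kappa f_k)+\int f_pf_q\big[X_{nk}f_k''+\Xi_{nk}\kappa f_k'+e_k(e_n-\chi_n)(\kappa'+\kappa^2)f_k\big].
\end{equation}
By Eq.~(\ref{eq:Xi}) and one integration by parts, the terms containing $\kappa$ add up to
\begin{equation}
\frac1{pk}\int(\kappa'+\kappa^2)f_pf_qf_k+\chi_k(e_q-e_p)\int\kappa f_pf_qf_k'+\chi_{-p}\int\kappa f_p(e_kf_kf_q'-e_qf_qf_k').
\end{equation}
The first of these sums to zero because $1/(pk)+1/(kq)+1/(qp)=0$. The second is odd under $p\leftrightarrow q$ and the third under $q\leftrightarrow k$, so they also sum to zero. What remains is
\begin{equation}\label{eq:rest}
\sum\Big[-\chi_{-p}\chi_k\int f_p'f_qf_k'+X_{-p,k}\int f_pf_qf_k''\Big].
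\end{equation}
Equations~(\ref{eq:sym}) and (\ref{eq:res}) yield
\begin{equation}
X_{-p,k}+X_{-q,k}=e_k\big[\chi_{-p}(Y_{-q}-Y_k)+\chi_{-q}(Y_{-p}-Y_k)\big]=\chi_{-p}\chi_{-q}-\chi_k(\chi_{-p}+\chi_{-q}).
\end{equation}
Hence $X_{-p,k}$ may be replaced in Eq.~(\ref{eq:rest}) by $\frac12\chi_{-p}\chi_{-q}-\chi_{-p}\chi_k$. We integrate $f_k''$ by parts and use the symmetry $p\leftrightarrow q$. Then we exchange $q\leftrightarrow k$ in the term with $\chi_{-q}$ and take the real part. These steps turn Eq.~(\ref{eq:rest}) into
\begin{equation}\label{eq:triad}
\sum\chi_{-p}(\chi_k-\chi_{-q})\int f_pf_q'f_k'=2\sum(\im\chi_p)(\im\chi_k)\int f_pf_q'f_k'.
\end{equation}
Since $f_q=f_{p+k}$, this is the part of the double sum in Eq.~(\ref{eq:C}) with $p+k\ne0$. Equation~(\ref{eq:diag}) supplies the single sum and the part with $p+k=0$. Therefore $Z_+Z_-V_2=C$, and Theorem~\ref{thm:main} is proved.\hfill$\square$

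\section{\label{sec:conclusions}Conclusions}

We obtained the leading current of an inertial ratchet with memory under fast rocking, together with a bound on the error. Its direction is set by the potential, the oscillation amplitude and the equilibrium spectrum of the free particle, and is independent of the temperature.

For small oscillations, exponential memory reverses the current within the explicit window (\ref{eq:window}). A change of mass cannot imitate this effect, since it requires a spectrum that rises with frequency. We also found the optimal restrictions on inertia and mean memory time over all generalized Maxwell kernels. For large oscillations, the model in which Ref.~\cite{Wisniewski2025} observed one reversal has arbitrarily many, already at memory times much shorter than the inertial time.

These statements are asymptotic. They hold above a frequency that depends on the chosen parameter ranges, including the temperature interval, and that we have not evaluated. The currents are of order $\omega^{-2}$ or smaller. In particular, we make no claim about the phase-locked running states found in Ref.~\cite{Wisniewski2025} at $\omega=11$ and $D=10^{-3}$.

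The spectrum $S$ can be measured with neither the potential nor the driving present. Equation~(\ref{eq:weak}) thus predicts the direction of a rapidly rocked motor from a passive observation of its environment.

\begin{thebibliography}{99}

\bibitem{Reimann2002} P. Reimann, Phys. Rep. \textbf{361}, 57 (2002); for fast rocking see Sec.~5, Eq.~(5.31).

\bibitem{Hanggi2009} P. H\"anggi and F. Marchesoni, Rev. Mod. Phys. \textbf{81}, 387 (2009).

\bibitem{Magnasco1993} M. O. Magnasco, Phys. Rev. Lett. \textbf{71}, 1477 (1993).

\bibitem{Bartussek1994} R. Bartussek, P. H\"anggi, and J. G. Kissner, Europhys. Lett. \textbf{28}, 459 (1994).

\bibitem{Jung1996} P. Jung, J. G. Kissner, and P. H\"anggi, Phys. Rev. Lett. \textbf{76}, 3436 (1996).

\bibitem{Mateos2000} J. L. Mateos, Phys. Rev. Lett. \textbf{84}, 258 (2000).

\bibitem{Ibarra1997} L. Ibarra-Bracamontes and V. Romero-Roch\'in, Phys. Rev. E \textbf{56}, 4048 (1997).

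\bibitem{Goychuk2010} I. Goychuk, Chem. Phys. \textbf{375}, 450 (2010).

\bibitem{Kharchenko2013} V. O. Kharchenko and I. Goychuk, Phys. Rev. E \textbf{87}, 052119 (2013).

\bibitem{Contreras2022} O. Contreras-Vergara, N. S\'anchez-Salas, I. P\'erez Castillo, and J. I. Jim\'enez-Aquino, \emph{A forced thermal ratchet in a memory heat bath}, arXiv:2212.06333.

\bibitem{Machura2010} L. Machura and J. \L{}uczka, \emph{Transport driven by biharmonic forces: impact of correlated thermal noise}, Phys. Rev. E \textbf{82}, 031133 (2010), arXiv:1008.2783.

\bibitem{Wisniewski2026} M. Wi\'sniewski and J. Spiechowicz, \emph{Ultrafast directed transport via energy recuperation in non-Markovian systems}, arXiv:2606.28567.

\bibitem{Wisniewski2025} M. Wi\'sniewski and J. Spiechowicz, \emph{Memory-induced current reversal of Brownian motors}, Phys. Rev. E \textbf{111}, 024130 (2025), arXiv:2502.03932.

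\bibitem{Thesis2026} M. Wi\'sniewski, \emph{Effective mass approach to dynamics of non-Markovian systems with short memory}, Ph.D. thesis, University of Silesia (2026), arXiv:2609.24450.

\bibitem{Wisniewski2024} M. Wi\'sniewski, J. \L{}uczka, and J. Spiechowicz, Phys. Rev. E \textbf{109}, 044116 (2024).

\bibitem{Plata1998} J. Plata, Phys. Rev. E \textbf{57}, 5154 (1998).

\bibitem{Scheidl2002} S. Scheidl and V. M. Vinokur, \emph{Quantum Brownian motion in ratchet potentials}, Phys. Rev. B \textbf{65}, 195305 (2002), arXiv:cond-mat/0201008.

\bibitem{Luczka2005} J. \L{}uczka, Chaos \textbf{15}, 026107 (2005).

\bibitem{Titulaer1978} U. M. Titulaer, Physica A \textbf{91}, 321 (1978).

\bibitem{Risken1996} H. Risken, \emph{The Fokker-Planck Equation} (Springer, Berlin, 1996).

\bibitem{Pavliotis2008} G. A. Pavliotis and A. M. Stuart, \emph{Multiscale Methods: Averaging and Homogenization} (Springer, New York, 2008).

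\bibitem{Marquardt2007} F. Marquardt, J. P. Chen, A. A. Clerk, and S. M. Girvin, Phys. Rev. Lett. \textbf{99}, 093902 (2007).

\bibitem{Buttiker1987} M. B\"uttiker, Z. Phys. B \textbf{68}, 161 (1987).

\bibitem{Landauer1988} R. Landauer, J. Stat. Phys. \textbf{53}, 233 (1988).

\bibitem{Watson1944} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Secs.~7.21 and 13.74.

\end{thebibliography}

\end{document}
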